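\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\eps}{\varepsilon}

\title[Monge-Amp\`ere flows by time discretization]{Complex Monge-Amp\`ere flows with general measures on compact K\"ahler manifolds: a proof by time discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Kang's existence, H\"older continuity and comparison theorems for complex Monge-Amp\`ere flows on a compact K\"ahler manifold with a general measure $\mu$ on the right-hand side. Only elliptic pluripotential theory is used. The solution is the limit of an Euler scheme in which $\mu$ is never regularized, and a single estimate on second differences controls all its time derivatives. The comparison principle follows from Gronwall's argument for a weighted $L^1(\mu)$-norm.
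\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main results of Kang \cite{Ka26}. Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $n$, with $dV:=\omega_X^n$ of mass one. Let $0<T<+\infty$ and $X_T:=(0,T)\times X$. We are given a smooth closed semi-positive $(1,1)$-form $\theta$ with $V:=\int_X\theta^n>0$, and a $C^2$-family $\{\omega_t\}_{t\in[0,T)}$ of smooth closed $(1,1)$-forms such that, for some $A,B>0$,
\begin{equation}\label{forms}
\theta\le\omega_t\le B\theta,\qquad \dot\omega_t\ge -A\omega_t,\qquad \ddot\omega_t\le A\omega_t .
\end{equation}
The equation under study is
\begin{equation}\label{CMAF}
dt\wedge(\omega_t+dd^cu)^n=e^{\partial_tu+F(t,x,u)}\,dt\wedge d\mu\quad\text{in }X_T .
\end{equation}
Here $\mu$ is a positive Borel measure of mass $V$, and $F$ is a continuous function on $[0,T)\times X\times\mathbb R$ such that
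\begin{itemize}
\item $r\mapsto F(t,x,r)+\lambda r$ is increasing, for a fixed $\lambda\ge0$;
\item on compact rectangles in $[0,T)\times\mathbb R$, the function $(t,r)\mapsto F(t,x,r)$ is Lipschitz and semi-convex, uniformly in $x$;
\item $F(t,x,0)$ is bounded.
\end{itemize}
The last condition is tacit in \cite{Ka26} and only concerns boundedness of $u$ as $t\to T$; see Remark \ref{rem:F}. The bound $\dot\omega_t\le A\omega_t/t$, also assumed there, will not be needed.

Equations of this type describe the K\"ahler-Ricci flow, both on manifolds \cite{Cao85} and on singular varieties \cite{ST17,EGZ16}. Their pluripotential theory is due to Guedj, Lu and Zeriahi \cite{GLZ20}, who proved existence and uniqueness when $\mu$ has an almost everywhere positive $L^p$ density, $p>1$. Kang treated measures which may be singular, in domains \cite{Ka25a,Ka25b} and on compact manifolds \cite{Ka26}. The existence proof in \cite{Ka26} regularizes $\mu$, imports the existence theorem and the a priori estimates of \cite{GLZ20}, which rest on smooth flows, and passes to the limit through convergence in capacity. The comparison principles in \cite{GLZ20,Ka25b,Ka26}, like their Hermitian and Hessian counterparts \cite{Da22,Su26}, regularize the subsolution in time.

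We write $u_t:=u(t,\cdot)$ and use the following class of functions.

\begin{definition}[\cite{GLZ20}]
A function $u$ on $X_T$ belongs to $\mathcal P(X_T,\omega_t)$ if each $u_t$ is $\omega_t$-psh and $t\mapsto u(t,x)$ is locally Lipschitz in $(0,T)$, uniformly in $x$. It is \emph{locally uniformly semi-concave} if for each compact interval $J\subset(0,T)$ there is $C$ such that $t\mapsto u(t,x)-Ct^2$ is concave on $J$ for all $x$.
\end{definition}

The relevant condition on the measure is
\begin{equation}\label{S}
d\mu\le C(\theta+dd^c\varphi)^n\quad\text{for some $C>0$ and }\varphi\in PSH(X,\theta)\cap L^\infty(X).
\end{equation}
The first result is the existence theorem of \cite{Ka26}, stated as an equivalence.

\begin{theorem}\label{thm:A}
Let $u_0\in PSH(X,\omega_0)\cap L^\infty(X)$. The Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u\in\mathcal P(X_T,\omega_t)\cap L^\infty(X_T)\text{ satisfies \eqref{CMAF}},\\
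u_t\to u_0\text{ in }L^1(\mu)\text{ as }t\to0+
\end{cases}
\end{equation}
has a solution if and only if \eqref{S} holds, and then it has a locally uniformly semi-concave solution. This applies in each of the following cases.
\begin{itemize}
\item[(i)] $d\mu=e^{c\psi}(\theta+dd^c\psi)^n$ with $c\in\mathbb R$ and $\psi\in PSH(X,\theta)\cap L^\infty(X)$.
\item[(ii)] $d\mu\le C(\omega_X+dd^c\phi)^n$ with $\phi$ a H\"older continuous $\omega_X$-psh function.
\end{itemize}
In case \textup{(ii)}, every slice $u_t$ of a solution is locally H\"older continuous on the ample locus $\Amp(\theta)$, with an exponent independent of $t$, and $u$ is continuous on $(0,T)\times\Amp(\theta)$.
\end{theorem}

Case (i) is the statement proved in \cite[Theorem 4.1]{Ka26}. In \cite[Theorem 1.2(i)]{Ka26} it is printed with $\omega_X$ in place of $\theta$. That version follows from \eqref{S} when $\theta$ is K\"ahler, but it is false for general $\theta$; see Remark \ref{rem:example}. As \eqref{S} is necessary, Theorem \ref{thm:A} covers every instance in which it is true.

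The second result is the comparison principle \cite[Theorem 1.3]{Ka26}, with no semi-concavity required of the subsolution. It shows that the semi-concave solution of \eqref{CP} is unique.

\begin{theorem}\label{thm:B}
Assume \eqref{S}. Let $u,v\in\mathcal P(X_T,\omega_t)\cap L^\infty(X_T)$ tend in $L^1(\mu)$, as $t\to0+$, to $u_0,v_0\in PSH(X,\omega_0)\cap L^\infty(X)$ respectively. Suppose that
\begin{itemize}
\item[(a)] $v$ is locally uniformly semi-concave,
\item[(b)] $dt\wedge(\omega_t+dd^cu)^n\ge e^{\partial_tu+F(t,x,u)}dt\wedge d\mu$,
\item[(c)] $dt\wedge(\omega_t+dd^cv)^n\le e^{\partial_tv+F(t,x,v)}dt\wedge d\mu$.
\end{itemize}
Then $u_0\le v_0$ implies $u\le v$.
\end{theorem}

No result on parabolic equations is used below, and the simplification comes from three points. First, we discretize time and keep $\mu$, $F$, $\omega_t$ and $u_0$ as they are. Each step is an elliptic equation known to be solvable under \eqref{S}. Second, we estimate only second differences in time. The first differences that occur are absorbed by interpolation, so no separate upper or lower Lipschitz estimate is needed. Third, for Theorem \ref{thm:B} we integrate $(u-v)^+$ against the right-hand side of the inequality (c). Semi-concavity of $v$ says that this weight is almost decreasing in time, which is all that Gronwall's argument requires.

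Several ideas are borrowed. Time discretization is Rothe's method \cite{Ro30}; for the K\"ahler-Ricci flow it is Rubinstein's Ricci iteration \cite{Ru08}. Lemma \ref{lem:second} is a discrete form of the semi-concavity estimate of \cite{GLZ20}, and bounds on $\partial_tu$ are derived from concavity, in a model case, in \cite[Proposition 1.15]{DGL26}. The barrier at $t=0$ and the shift in time are adapted from \cite{GLZ20,Ka26}. The H\"older estimate is elliptic and follows the strategy of \cite[Theorem D]{DDGHKZ} and \cite{DN14}, shortened by an auxiliary equation in the manner of \cite{GLZ18}.

\medskip
\textbf{Organization.} Section \ref{sec:pre} lists the elliptic tools. Section \ref{sec:disc} contains the scheme and its estimates. Theorem \ref{thm:A} is proved in Section \ref{sec:ex}. Theorem \ref{thm:B} is proved in Section \ref{sec:un}, which depends only on Section \ref{sec:pre}.

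\section{Preliminaries}\label{sec:pre}

Unless stated otherwise we assume \eqref{S}, so $\mu$ vanishes on pluripolar sets. In this section $\omega$ is a smooth closed $(1,1)$-form with $\omega\ge\theta$.

\subsection{The Monge-Amp\`ere operator}
Besides the basic theory of Bedford and Taylor (see \cite{GZ17}), we use three published results.

\begin{itemize}
\item[(E1)] \emph{Comparison and domination} \cite[Corollaries 2.3 and 2.5]{BEGZ}. For bounded $\omega$-psh functions $u,v$,
\[
\int_{\{u<v\}}(\omega+dd^cv)^n\le\int_{\{u<v\}}(\omega+dd^cu)^n .
\]
If the right-hand side vanishes, then $v\le u$ on $X$.
\item[(E2)] \emph{Mixed inequality} \cite{Di09}. If $T_1,T_2$ are closed positive $(1,1)$-currents with bounded local potentials and $T_i^n\ge f_i\mu$ with $f_i\geq 0$, then $(T_1+T_2)^n\ge(f_1^{1/n}+f_2^{1/n})^n\mu$.
\item[(E3)] \emph{Solvability} \cite[Theorem 4.23 and Lemma 4.24]{DDL18}. Let $\nu\ne0$ be a finite positive measure vanishing on pluripolar sets, and let $\sigma>0$. There is an $\omega$-psh function $w$ of full Monge-Amp\`ere mass with $(\omega+dd^cw)^n=e^{\sigma w}\nu$. It lies above every bounded $\omega$-psh function $w'$ with $(\omega+dd^cw')^n\ge e^{\sigma w'}\nu$.
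\end{itemize}
If $\nu\le C\mu$ in (E3), then $w$ is bounded, because $\varphi$ minus a large constant is an admissible $w'$.

For $u\in\mathcal P(X_T,\omega_t)\cap L^\infty(X_T)$, the derivative $\partial_tu$ exists $dt\otimes\mu$-a.e.\ by Fubini's theorem. The left-hand side of \eqref{CMAF} is by definition the integral in $t$ of the measures $(\omega_t+dd^cu_t)^n$. Testing against products $\chi_1(t)\chi_2(x)$, with $\chi_2$ in a countable dense set, shows that \eqref{CMAF}, or either inequality in it, holds on $X_T$ if and only if it holds on the slice $\{t\}\times X$ for a.e.\ $t$.

\subsection{Maximum principle and convergence}
The next lemma lets us argue as at a maximum point of a smooth function.

\begin{lemma}\label{lem:max}
Let $u,v$ be bounded $\omega$-psh functions and $f,g\ge0$ bounded Borel functions with $(\omega+dd^cu)^n\le f\mu$ and $(\omega+dd^cv)^n\ge g\mu$. Then
\[
\sup_X(v-u)=\sup_{\{g\le f\}}(v-u).
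\]
\end{lemma}

\begin{proof}
Let $m<\sup_X(v-u)$ and $D:=\{u+m<v\}$. By (E1), $(\omega+dd^cu)^n$ charges $D$, so $\mu(D)>0$, and $\int_Dg\,d\mu\le\int_Df\,d\mu$. Hence $g\le f$ at some point of $D$.
\end{proof}

The following facts are standard (see \cite{Ce98,BEGZ}); we recall the proofs.

\begin{lemma}\label{lem:conv}
Let $u_j$ be uniformly bounded $\omega$-psh functions converging in $L^1(dV)$ to $u\in PSH(X,\omega)$.
\begin{itemize}
\item[(a)] $u_j\to u$ in $L^1(\mu)$.
\item[(b)] If $(\omega+dd^cu_j)^n\ge f_j\mu$ and $0\le f_j\to f$ $\mu$-a.e., then $(\omega+dd^cu)^n\ge f\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\limsup u_j=u$ outside a pluripolar set, so $(u_j-u)^+\to0$ in $L^1(\mu)$. It remains to see that $u$ is the only weak cluster point of $(u_j)$ in $L^2(\mu)$. By Mazur's lemma, any cluster point is the $\mu$-a.e.\ limit of convex combinations $\tilde u_j$ of $u_j,u_{j+1},\dots$. These are $\omega$-psh and tend to $u$ in $L^1(dV)$, so $\limsup\tilde u_j=u$ $\mu$-a.e.

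(b) The functions $v_j:=(\sup_{l\ge j}u_l)^*$ decrease to $u$. The Bedford-Taylor inequality for a maximum and continuity along increasing sequences give $(\omega+dd^cv_j)^n\ge(\inf_{l\ge j}f_l)\mu$. Let $j\to\infty$.
\end{proof}

\subsection{A barrier}
Solve $(\theta+dd^cw)^n=e^w\mu$ by (E3) and subtract a constant. We obtain a bounded $\theta$-psh function $\rho\le0$ and a constant $C_0$ with
\begin{equation}\label{rho}
e^{-C_0}\mu\le(\theta+dd^c\rho)^n\le e^{C_0}\mu .
\end{equation}
For $0<\delta\le1/2$ and a bounded function $w$, put
\[
a_\delta:=(1-\delta)e^{-A\delta},\qquad P_\delta w:=a_\delta w+\delta\rho .
\]
Then $|P_\delta w-w|\le C\delta$, with $C$ depending on $w$ only through $\sup|w|$.

\begin{lemma}\label{lem:barrier}
Let $w$ be bounded and $\omega_s$-psh, with $(\omega_s+dd^cw)^n\ge f\mu$ for some $f\geq0$. If $s\le t\le s+\delta$ and $t<T$, then $P_\delta w$ is $\omega_t$-psh and
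\[
(\omega_t+dd^cP_\delta w)^n\ge\max\{a_\delta^nf,\ \delta^ne^{-C_0}\}\,\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{forms}, $\omega_t\ge a_\delta\omega_s+\delta\theta$. Thus
$\omega_t+dd^cP_\delta w\ge a_\delta(\omega_s+dd^cw)+\delta(\theta+dd^c\rho)$.
\end{proof}

\section{Discretization Lemmas}\label{sec:disc}

Fix $u_0\in PSH(X,\omega_0)\cap L^\infty(X)$ and a step $h>0$. Put $t_k:=kh$ and $w_0:=u_0$. As long as $t_k<T$, (E3) with $\sigma=1/h$ provides a bounded $\omega_{t_k}$-psh function $w_k$ solving
\begin{equation}\label{scheme}
(\omega_{t_k}+dd^cw_k)^n=e^{g_k}\mu,\qquad g_k:=\frac{w_k-w_{k-1}}h+F_{k-1},
\end{equation}
where $F_j(x):=F(t_j,x,w_j(x))$. Each $g_k$ is a bounded Borel function defined at every point.

Let $\bar\rho:=B(\rho-\inf_X\rho)\ge0$, and set
\begin{gather*}
b:=\sup|\rho|+\sup\bar\rho,\qquad C_1:=C_0+n\log B+\sup|F(t,x,0)|,\\
M:=(\sup|u_0|+b+2C_1T)e^{\lambda T}.
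\end{gather*}
Fix $S<T$, and let $L$ be a Lipschitz constant of $F$ in $(t,r)\in[0,S]\times[-M,M]$. In this section we assume $hL\le1$ and put $N:=\lfloor S/h\rfloor$. Constants $C$ may depend on $S$ and the data, but not on $h$ or $k$.

\begin{lemma}\label{lem:bound}
For $0\le k\le N$ we have $|w_k|\le M$.
\end{lemma}

\begin{proof}
Let $m_0:=\sup|u_0|$ and $m_k:=m_{k-1}+h\lambda(m_{k-1}+b)+2C_1h$, so that $m_k+b\le M$. We show by induction that $\rho-m_k\le w_k\le\bar\rho+m_k$.

Write $w_k=G(w_{k-1})+hg_k$, where $G(r):=r-hF(t_{k-1},x,r)$. The function $G$ is increasing on $[-M,M]$. Since $F+\lambda r$ is increasing,
\[
G(r)\le(1+\lambda h)r+C_1h\quad(r\ge0),\qquad G(r)\ge(1+\lambda h)r-C_1h\quad(r\le0).
\]
We have $(B\theta+dd^cw_k)^n\ge e^{g_k}\mu$ and $(B\theta+dd^c\bar\rho)^n\le e^{C_1}\mu$. By Lemma \ref{lem:max}, it suffices to check the upper bound where $g_k\le C_1$. There
\[
w_k\le G(\bar\rho+m_{k-1})+C_1h\le\bar\rho+m_k .
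\]
Similarly $(\omega_{t_k}+dd^c\rho)^n\ge e^{-C_1}\mu$, so it suffices to check the lower bound where $g_k\ge-C_1$. There $w_k\ge G(\rho-m_{k-1})-C_1h\ge\rho-m_k$.
\end{proof}

\begin{lemma}\label{lem:initial}
If $0<t_k\le\min\{S,1/2\}$, then $\int_X|w_k-u_0|\,d\mu\le Ct_k|\log t_k|$.
\end{lemma}

\begin{proof}
Let $\delta:=t_k$ and $1\le j\le k$. By Lemmas \ref{lem:barrier} and \ref{lem:max}, the supremum of $P_\delta u_0-w_j$ can be computed on $\{g_j\ge n\log\delta-C_0\}$. On this set $w_j\ge w_{j-1}-Ch|\log\delta|$. Therefore
\[
\sup_X(P_\delta u_0-w_j)\le\sup_X(P_\delta u_0-w_{j-1})+Ch|\log\delta| .
\]
Summing over $j$ gives $w_k\ge u_0-C\delta|\log\delta|$. In the other direction, $y\le e^y$ gives $w_j-w_{j-1}\le Che^{g_j}$, and $\int_Xe^{g_j}d\mu=\int_X\omega_{t_j}^n\le B^nV$. Hence $\int_X(w_k-u_0)^+d\mu\le C\delta$.
\end{proof}

The next lemma is the main estimate. Its model is the inequality $(\partial_t-\mathrm{tr}\,dd^c)\ddot u\le-\ddot u^2/n$, satisfied by smooth solutions when $F=0$ and $\omega_t$ is constant. We write
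\[
\nabla w_k:=w_k-w_{k-1},\qquad \Delta w_k:=w_{k+1}-2w_k+w_{k-1},
\]
and likewise for other sequences.

\begin{lemma}\label{lem:second}
Let $r_k:=\min\{k,N-k\}$. Then $\Delta w_k\le C/r_k^2$ on $X$ for $0<k<N$.
\end{lemma}

\begin{proof}
Put $\beta:=ABh^2$. Since $\ddot\omega_t\le AB\theta$, we have
\begin{equation}\label{omega2}
\omega_{t_{k+1}}+\omega_{t_{k-1}}\le(2+\beta)\,\omega_{t_k}.
\end{equation}
Define
\[
D_j:=\Delta w_j-\beta w_j,\qquad K:=\max_{0<j<N}\ r_j^2\sup_XD_j .
\]
As $hr_j\le T$, we have $|\beta w_j|\le ABMT^2/r_j^2$, so it suffices to bound $K$ from above. Let $k$ realize the maximum and put $r:=r_k$. We may assume that $K$ exceeds any given constant. In particular $K\ge16$ and $\beta M\le K/r^2$. Also $r\ge4$, because $D_k$ is bounded by Lemma \ref{lem:bound}. Below, $C$ does not depend on $K$, and we use $hr\le T$ freely.

\emph{Step 1: first differences.} If $|j-k|\le r/2$, then $r_j\ge r/2$ and so $\Delta w_j\le5K/r^2$. Let $m:=\lceil r/\sqrt K\rceil\le r/2$. For $j\in\{k-1,k\}$ and $0\le i<m$ we get
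\[
\nabla w_{j+i}-5iK/r^2\le\nabla w_j\le\nabla w_{j-i}+5iK/r^2 .
\]
Averaging over $i$, the sums telescope and
\begin{equation}\label{first}
|\nabla w_j|\le\frac{2M}m+\frac{5(m-1)K}{r^2}\le\frac{C\sqrt K}r\qquad(j=k-1,k).
\end{equation}

\emph{Step 2: choice of a point.} By \eqref{omega2} and (E2), the function $v:=(w_{k+1}+w_{k-1})/(2+\beta)$ is $\omega_{t_k}$-psh and
\[
(\omega_{t_k}+dd^cv)^n\ge(2+\beta)^{-n}\big(e^{g_{k+1}/n}+e^{g_{k-1}/n}\big)^n\mu .
\]
Moreover $v-w_k=D_k/(2+\beta)$. Put $p:=\nabla g_{k+1}/n$ and $q:=\nabla g_k/n$. Lemma \ref{lem:max} gives a point of $X$ at which
\begin{equation}\label{point}
e^p+e^{-q}\le2+\beta\qquad\text{and}\qquad D_k\ge\frac K{(r+1)^2}.
\end{equation}
From now on all functions are evaluated at this point. By \eqref{scheme},
\[
np=\frac{\Delta w_k}h+\nabla F_k,\qquad n(q-p)=\frac yh-\Delta F_{k-1},\qquad y:=\Delta w_{k-1}-\Delta w_k .
\]

\emph{Step 3: $p$ is large and $q-p$ is not.} We have $|\nabla F_k|\le L(h+|\nabla w_k|)$. By \eqref{first} and \eqref{point}, for $K$ large,
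\begin{equation}\label{p}
np\ge\frac{K/2-C\sqrt K}{hr^2}\ge\frac K{4hr^2}.
\end{equation}
Since $D_{k-1}\le K/(r-1)^2$, we also have
\[
y=D_{k-1}-D_k-\beta\nabla w_k\le\frac K{(r-1)^2}-\frac K{(r+1)^2}+\frac{Ch^2\sqrt K}r\le\frac{CK}{r^3}.
\]
The average of $w_k$ and $w_{k-2}$ is $w_{k-1}+\frac12\Delta w_{k-1}$. So the semi-convexity and the Lipschitz property of $F$ give
\[
-\Delta F_{k-1}\le L|\Delta w_{k-1}|+C\big(h^2+|w_k-w_{k-2}|^2\big)\le L|y|+\frac{CK}{r^2},
\]
where we used \eqref{first} and $|\Delta w_k|\le2K/r^2$. As $hL\le1$, we have $y/h+L|y|\le2y^+/h$. Hence
\begin{equation}\label{qp}
q-p\le\frac{CK}{hr^3}.
\end{equation}

\emph{Step 4: conclusion.} Since $p>0$, we have $e^p+e^{-q}\ge2+p-q+p^2/2$. Thus \eqref{point} gives $p^2\le2\beta+2(q-p)$. Insert \eqref{p} and \eqref{qp} and multiply by $h^2r^4$:
\[
K^2\le C(hr)^4+CK\,hr\le C(1+K).
\]
Therefore $K\le C$.
\end{proof}

\section{Existence Result}\label{sec:ex}

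\subsection{Bounded solution}
We begin with the first assertion of Theorem \ref{thm:A}, which contains case (i).

\begin{theorem}\label{thm:exist}
If \eqref{S} holds, then \eqref{CP} has a locally uniformly semi-concave solution. Conversely, if \eqref{CP} has a solution, then \eqref{S} holds.
\end{theorem}

\begin{proof}
Let $u^h$ be the function, piecewise affine in $t$, with $u^h_{t_k}=w_k$. Its slices are $B\theta$-psh. Let $Q^h$ be the piecewise affine interpolation of $t^2$ on the same grid. Let $J\subset(0,T)$ be a compact interval. For small $h$, Lemmas \ref{lem:bound} and \ref{lem:second} show that on $J\times X$
\begin{equation}\label{concave}
|u^h|\le M\quad\text{and}\quad u^h-C_JQ^h\text{ is concave in }t,
\end{equation}
with $C_J$ independent of $h$. Bounded concave functions are locally Lipschitz, so the $u^h$ are locally Lipschitz in $t$, uniformly in $x$ and $h$.

By $L^1$-compactness, Lemma \ref{lem:conv}(a) and a diagonal argument, there is a sequence $h\to0$ along which, for each rational $t$, $u^h_t$ converges to a $B\theta$-psh function $u_t$ both in $L^1(dV)$ and $\mu$-a.e. An inequality between quasi-psh functions holds everywhere once it holds $dV$-a.e. Hence the Lipschitz bounds pass to the limit at every point, and $u$ extends to all $t\in(0,T)$. Then $u^h_t\to u_t$ in $L^1(dV)$ for every $t$, and $u^h(\cdot,x)\to u(\cdot,x)$ locally uniformly for $\mu$-a.e.\ $x$. For the same reason $|u|\le M$ and $u$ is locally uniformly semi-concave.

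For $t\in(0,T)$ let $k:=\lceil t/h\rceil$. Then $w_k$ and $w_{k-1}$ differ from $u^h_t$ by $O(h)$, and $\omega_{t_k}\to\omega_t$. So $u_t$ is $\omega_t$-psh and $u\in\mathcal P(X_T,\omega_t)$. Lemma \ref{lem:initial} gives $\int_X|u_t-u_0|\,d\mu\le Ct|\log t|$ for small $t$, which is the initial condition.

The quotient $(w_k-w_{k-1})/h$ is the left derivative of $u^h$ at $t$. When concave functions converge, their one-sided derivatives converge wherever the limit is differentiable. By \eqref{concave} and Fubini's theorem, for a.e.\ $t$ we therefore have
\[
g_k\to g:=\partial_tu(t,\cdot)+F(t,\cdot,u_t)\quad\text{boundedly and $\mu$-a.e.}
\]
Fix such a $t$ and $\eps>0$. For small $h$ we have $\omega_{t_k}\le\omega_t+\eps\omega_X$, so Lemma \ref{lem:conv}(b) gives $(\omega_t+\eps\omega_X+dd^cu_t)^n\ge e^g\mu$. Letting $\eps\to0$, we get $(\omega_t+dd^cu_t)^n\ge e^g\mu$. The two sides have the same mass, because
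\[
\int_Xe^g\,d\mu=\lim\int_Xe^{g_k}d\mu=\lim\int_X\omega_{t_k}^n=\int_X\omega_t^n .
\]
Hence they are equal, and $u$ solves \eqref{CP}.

Conversely, let $u$ solve \eqref{CP}. For a.e.\ $t$ we have $\mu\le C_t(\omega_t+dd^cu_t)^n\le C_t(B\theta+dd^cu_t)^n$. This is \eqref{S} with $\varphi=u_t/B$.
\end{proof}

\begin{remark}\label{rem:F}
If $F(t,x,0)$ is not assumed bounded, then $M$ depends on $S$, and the same proof gives a solution bounded on $(0,S]\times X$ for every $S<T$. No more can be expected: for $F=1/(T-t)$, Jensen's inequality forces $\int_Xu_t\,d\mu\to-\infty$ as $t\to T$.
\end{remark}

\begin{remark}\label{rem:example}
One cannot replace $\theta$ by $\omega_X$ in Theorem \ref{thm:A}(i). Let $\pi:X\to\mathbb P^2$ be the blow-up of a point, and let $\omega_t=\theta$ be the pull-back of a Fubini-Study form of volume one. Let $\ell\le0$ be the logarithm of the norm of the section defining the exceptional curve. For small $\eps>0$ the bounded function $\psi:=\eps(1-\ell)^{-1/2}$ satisfies
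\[
\omega_X+dd^c\psi\ge\tfrac12\omega_X+\tfrac34\eps(1-\ell)^{-5/2}\,d\ell\wedge d^c\ell .
\]
So $\mu:=(\omega_X+dd^c\psi)^2$ gives mass at least $cs^{-3/2}$ to $\{\ell<-s\}$ for large $s$, with $c>0$. The image of this set under $\pi$ lies in a ball of radius $Ce^{-s}$, whose Monge-Amp\`ere capacity is $O(s^{-2})$. Bounded $\theta$-psh functions descend to $\mathbb P^2$, so \eqref{S} fails and \eqref{CP} has no solution. The analogous phenomenon for measures of finite energy is due to Di Nezza \cite{DiN16}.
\end{remark}

\subsection{H\"older continuous solution}
Now let $\mu$ be as in Theorem \ref{thm:A}(ii), without assuming \eqref{S} in advance. We use the following elliptic results.

\begin{itemize}
\item[(H1)] \cite{DNS10,DN14} There are $\alpha\in(0,1]$ and $C>0$ such that, for all $\omega_X$-psh functions $v,w$,
\[
\int_Xe^{-\alpha(v-\sup v)}d\mu\le C,\qquad
\|v-w\|_{L^1(\mu)}\le C\max\big\{\|v-w\|_{L^1(dV)},\|v-w\|_{L^1(dV)}^\alpha\big\}.
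\]
\item[(H2)] (Ko{\l}odziej's estimate \cite{Ko98,EGZ09}, in the form \cite[Theorem A]{DGG23}, which applies by (H1).) If $0\le f\in L^2(\mu)$ and $\int_Xf\,d\mu=V$, there is a $\theta$-psh function $\psi$ with $(\theta+dd^c\psi)^n=f\mu$ and $-C\le\psi\le0$. The constant $C$ depends on $f$ only through an upper bound for $\|f\|_{L^2(\mu)}$.
\item[(H3)] (Demailly's regularization; \cite[(1.7) and Lemma 1.12]{BD12}, \cite[Lemmas 2.1 and 2.3]{DDGHKZ}.) Let $u$ be a bounded $\omega$-psh function. Let $R_su(x)$ be the average of $u\circ\exp_x$ against the standard radial kernel of radius $s$. There is $K>0$ such that, for small $s$, the function $R_su+Ks^2$ decreases to $u$ as $s\downarrow0$, and $\|R_su-u\|_{L^1(dV)}\le Ks^2$. For $c>0$ and small $\delta$,
\[
U:=\inf_{0<s\le\delta}\big(R_su+Ks^2+c\log(\delta/s)\big)\quad\text{satisfies}\quad\omega+dd^cU\ge-K(c+\delta)\omega_X .
\]
\item[(H4)] \cite{Bo04} There are $a>0$ and a $\theta$-psh function $\chi\le0$, locally bounded on $\Amp(\theta)$, with $\theta+dd^c\chi\ge a\omega_X$.
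\end{itemize}
Taking $f=1$ in (H2) shows that \eqref{S} holds. Differentiating the kernel shows that $R_su$ is Lipschitz with constant $C/s$.

\begin{lemma}\label{lem:holder}
Let $\omega\ge\theta$ be a smooth closed form, and let $u$ be a bounded $\omega$-psh function with $(\omega+dd^cu)^n\le C_2\mu$. Then $u$ is locally H\"older continuous on $\Amp(\theta)$, with an exponent depending only on $n$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix $m$ with $m\alpha>2n+3$. For small $\eps>0$, define $U$ by (H3) with $c:=a\eps/(2K)$ and $\delta:=\eps^m\le c$. Then $\omega+dd^cU\ge-a\eps\,\omega_X$ and $u\le U\le R_\delta u+K\delta^2$. A fixed small multiple of $U$, and of $u$, is $\omega_X$-psh. So (H1) gives $\int_X(U-u)\,d\mu\le C\delta^\alpha$. Hence $E:=\{U>u+\eps\}$ satisfies $\mu(E)\le V\eps^{2n+2}$ for small $\eps$.

Let $f$ be $\eps^{-n-1}\mathbf 1_E$ plus the constant in $[0,1]$ that makes $\int_Xf\,d\mu=V$. Then $\|f\|_{L^2(\mu)}\le2\sqrt V$, so the function $\psi$ of (H2) is bounded independently of $\eps$. Put
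\[
v:=\max\big\{(1-2\eps)U+\eps\chi,\ (1-\eps)u\big\}+\eps\psi .
\]
The maximum is bounded and $(1-\eps)\omega$-psh. Thus $v$ is $\omega$-psh and $(\omega+dd^cv)^n\ge\eps^nf\mu$. On $E$ we have $\eps^nf\ge1/\eps>C_2$. By Lemma \ref{lem:max},
\[
\sup_X(v-u)=\sup_{X\setminus E}(v-u)\le C\eps .
\]

Let $Z\subset\Amp(\theta)$ be compact. As $\chi$ is bounded on $Z$, we get $U<u+C_Z\eps$ on $Z$. So at each point of $Z$ there is $s\le\delta$ with
\[
(R_su+Ks^2-u)+c\log(\delta/s)\le C_Z\eps .
\]
Both terms are nonnegative. The second forces $s\ge\kappa\delta$, where $\kappa:=e^{-2KC_Z/a}$. Monotonicity of the first then gives $|R_{\kappa\delta}u-u|\le C\eps$ on $Z$. Consequently
\[
|u(x)-u(x')|\le C\eps+C\eps^{-m}\operatorname{dist}(x,x')\qquad(x,x'\in Z),
\]
with $C$ depending on $Z$. For nearby points take $\eps=\operatorname{dist}(x,x')^{1/(m+1)}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
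In case (ii) we have seen that \eqref{S} holds, so Theorem \ref{thm:exist} gives a solution. Let $u$ be any solution and $J\subset(0,T)$ a compact interval. Then $(\omega_t+dd^cu_t)^n\le C_J\mu$ for a.e.\ $t\in J$. This extends to all $t\in J$, since the Monge-Amp\`ere operator is continuous under uniform convergence. Lemma \ref{lem:holder} now applies to every slice, with one exponent. Joint continuity on $(0,T)\times\Amp(\theta)$ follows because $u$ is locally Lipschitz in $t$, uniformly in $x$.
\end{proof}

\section{Uniqueness Result}\label{sec:un}

In this section $v$ is as in Theorem \ref{thm:B}.

\subsection{A weighted integral estimate}
We first compare with $v$ on an interval that stays away from $t=0$.

\begin{lemma}\label{lem:gronwall}
Let $[a,b]\subset(0,T)$ and $\eps_0,\eps_1\ge0$. Let $w$ be a bounded function on $(a,b]\times X$ with $\omega_t$-psh slices, locally Lipschitz in $t$ uniformly in $x$. Suppose that
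\[
(\omega_t+dd^cw_t)^n\ge e^{\partial_tw+F(t,x,w)-\eps_1}\mu\ \text{ for a.e.\ }t,\qquad
\lim_{t\to a+}\int_X(w_t-v_a-\eps_0)^+d\mu=0 .
\]
Then $w_t\le v_t+\xi(t)$ for $a<t\le b$, where $\xi(t):=e^{\lambda(t-a)}\big(\eps_0+\eps_1(t-a)\big)$.
\end{lemma}

\begin{proof}
Put
\[
z:=w-v-\xi,\qquad f:=\partial_tw+F(t,x,w)-\eps_1,\qquad g:=\partial_t^-v+F(t,x,v),
\]
where $\partial_t^-$ is the left derivative. On $\{z>0\}$ we have $F(t,x,w)-F(t,x,v)\ge-\lambda(z+\xi)$. Since $\xi'-\lambda\xi\ge\eps_1$, it follows that $f-g\ge\partial_tz-\lambda z$ a.e.\ on this set. By (E1) and the inequality $e^f-e^g\ge(f-g)e^g$, for a.e.\ $t$,
\begin{equation}\label{L1}
0\ge\int_{\{z_t>0\}}(e^f-e^g)\,d\mu\ge\int_{\{z_t>0\}}(\partial_tz-\lambda z)\,e^g\,d\mu .
\end{equation}

On $[a,b]$ the function $v$ is uniformly semi-concave and $F(t,x,v)$ is uniformly Lipschitz in $t$. So for some $C$ the weight $\gamma:=e^{g-Ct}$ is nonincreasing in $t$, for every $x$. It is also bounded and positive. With $y:=e^{-\lambda t}z^+$, inequality \eqref{L1} reads $\int_X\gamma\,\partial_ty\,d\mu\le0$. Since $y\ge0$ and $\gamma$ is nonincreasing, for $a<s<t\le b$ we have at every point of $X$
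\[
y_t\gamma_t-y_s\gamma_s\le\int_s^t\gamma\,\partial_\tau y\,d\tau .
\]
Integrating against $\mu$ gives $\int_Xy_t\gamma_t\,d\mu\le\int_Xy_s\gamma_s\,d\mu$, and the right-hand side tends to $0$ as $s\to a+$. Hence $z_t\le0$ $\mu$-a.e. For a.e.\ $t$ we have $(\omega_t+dd^cv_t)^n\le C\mu$, so (E1) gives $z_t\le0$ on $X$. By continuity this holds for all $t\in(a,b]$.
\end{proof}

\subsection{Supersolutions near the initial time}

\begin{lemma}\label{lem:super}
There is $C$ such that $v_\delta\ge v_0-C\delta|\log\delta|$ $\mu$-a.e., for all small $\delta>0$.
\end{lemma}

\begin{proof}
Let $0<a<\delta$, and consider the time-independent function $w:=P_\delta v_a$. By Lemma \ref{lem:barrier} with $f=0$, it satisfies the hypotheses of Lemma \ref{lem:gronwall} on $[a,\delta]$ with $\eps_0=C\delta$ and $\eps_1=C|\log\delta|$. Here $C$ is independent of $a$ and $\delta$. Therefore $v_\delta\ge v_a-C\delta|\log\delta|$. Let $a\to0$.
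\end{proof}

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $b\in(0,T)$. For small $\delta>0$ put
\[
w_t:=P_\delta u_{t-\delta}\qquad(\delta<t\le b).
\]
Let $f$ denote $\partial_tu+F(\cdot,\cdot,u)$ evaluated at time $t-\delta$. By Lemma \ref{lem:barrier}, $w_t$ is $\omega_t$-psh. A maximum dominates a weighted geometric mean, so for a.e.\ $t$ the same lemma gives
\[
(\omega_t+dd^cw_t)^n\ge\big(a_\delta^ne^f\big)^{a_\delta}\big(\delta^ne^{-C_0}\big)^{1-a_\delta}\mu\ge e^{a_\delta f-C\delta|\log\delta|}\mu .
\]
Now $\partial_tw=a_\delta\,\partial_tu(t-\delta,\cdot)$ and $|w_t-u_{t-\delta}|\le C\delta$, while $F$ is bounded and Lipschitz on the relevant compact subset of $[0,b]\times\mathbb R$. Hence $a_\delta f\ge\partial_tw+F(t,x,w)-C\delta$. So the first hypothesis of Lemma \ref{lem:gronwall} holds on $[\delta,b]$ with $\eps_1=C\delta|\log\delta|$.

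By Lemma \ref{lem:super} and $u_0\le v_0$,
\[
w_t-v_\delta\le u_{t-\delta}-u_0+C\delta|\log\delta|\qquad\mu\text{-a.e.}
\]
Since $u_{t-\delta}\to u_0$ in $L^1(\mu)$ as $t\to\delta+$, the second hypothesis holds with $\eps_0=C\delta|\log\delta|$. All these constants are independent of $\delta$. Lemma \ref{lem:gronwall} yields
\[
P_\delta u_{b-\delta}\le v_b+C\delta|\log\delta|\quad\text{on }X .
\]
Letting $\delta\to0$, we obtain $u_b\le v_b$.
\end{proof}

\end{document}
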